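\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz}
\usepackage[margin=25mm]{geometry}

\newcommand{\B}{\mathcal B}
\newcommand{\Bnt}{\B_n^\tau}
\newcommand{\Sn}{\mathcal S_n}
\newcommand{\N}{\mathbb N}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\id}{\mathrm{id}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\idrank}{idrank}
\DeclareMathOperator{\codom}{codom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Generating the ideals of twisted Brauer monoids: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

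\begin{document}
\maketitle
\vspace{-1cm}

\begin{abstract}
Dolinka and East found the rank of every principal ideal of the twisted Brauer monoid $\Bnt$, decided which of these ideals are generated by idempotents, and showed that for those the idempotent rank equals the rank. We give a short, self-contained proof of their theorem. It uses one diagram construction, conjugation by the symmetric group, and K\H{o}nig's theorem on regular bipartite graphs. Neither the theory of completely $0$-simple semigroups nor the enumeration of idempotents is required.

\emph{Keywords}: Twisted Brauer monoids, ideals, idempotents, rank, idempotent rank, perfect matchings.

MSC: 20M20; 20M12, 05C70.
\end{abstract}

\section{Introduction}\label{sect:intro}

Brauer's algebras \cite{Brauer} are spanned by diagrams that multiply by stacking, each closed loop contributing a scalar factor. If the loops are discarded, the diagrams form the finite \emph{Brauer monoid} $\B_n$. If the loops are counted, the result is the infinite \emph{twisted Brauer monoid} $\Bnt$. Questions about generating such monoids go back to Howie's theorem that every singular transformation of a finite set is a product of idempotents \cite{Howie}, and to the calculation by Howie and McFadden of the ranks and idempotent ranks of the proper ideals of a finite full transformation monoid \cite{HM}. The counterparts of these results for $\B_n$ are due to Maltcev and Mazorchuk \cite{MM} and to East and Gray \cite{EG}, respectively.

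The twisted case was settled by Dolinka and East \cite{DE}, whose main theorem (Theorem~\ref{thm:main} below) gives the rank of each principal ideal of $\Bnt$, and its idempotent rank whenever this exists. Later work has treated the identities of $\Bnt$ \cite{KV} and the structure of general twisted products \cite{EGMR}, but we know of no proof of the theorem other than the original one. That proof describes Green's relations on $\Bnt$ and verifies eight diagram identities, four of which form a case analysis for idempotent generation. To find the idempotent rank, it passes to a principal factor, shows that the Graham--Houghton graph is regular by quoting an enumeration of idempotents \cite[Theorem~40]{Enum}, notes that the graph is connected, and applies two results of Gray on the strong Hall condition \cite[Lemmas~2.11 and~3.1]{Gray}.

Our proof shortens this in three ways. First, one zigzag replaces the diagram identities. The idempotents we need come from it by algebra and conjugation, and only one kind of transposition has to be considered. Second, symmetry alone shows that the idempotents split into perfect matchings, and multiplying around a cycle shows that any one of these matchings generates the others. This replaces all the results quoted from \cite{Enum,Gray}. Third, the ideals without idempotents are handled together by computing their squares. The only substantial result we quote is K\H{o}nig's theorem. The ideas taken from earlier work are identified in Remarks~\ref{rem:zigzag}, \ref{rem:transp} and~\ref{rem:Gray}.

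Section~\ref{sect:Bn} sets up notation for Brauer diagrams. Section~\ref{sect:Bnt} deals with $\Bnt$: the zigzag and the principal ideals appear in Section~\ref{sect:ideals}, the theorem is proved in Section~\ref{sect:rank}, and two further results of \cite{DE} are recovered in Section~\ref{sect:app}.

\section{The Brauer monoid}\label{sect:Bn}

Throughout, $n\geq3$, $[n]=\{1,\ldots,n\}$ and $\N=\{0,1,2,\ldots\}$. A \emph{Brauer diagram} is a perfect matching on a row of upper vertices $1,\ldots,n$ and a row of lower vertices $1',\ldots,n'$. An edge between the rows is a \emph{transversal}, and an edge within a row is an \emph{upper} or \emph{lower hook}. For a diagram $\al$, let $\rank(\al)$ be the number of transversals, and put
\begin{gather*}
U(\al)=\big\{\{x,y\}\sub[n]:\{x,y\}\in\al\big\},\qquad
L(\al)=\big\{\{x,y\}\sub[n]:\{x',y'\}\in\al\big\},\\
\codom(\al)=\{x\in[n]:x'\text{ lies on a transversal of }\al\}.
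\end{gather*}
The letters $r$ and $t$ always denote possible ranks, that is, integers between $0$ and $n$ with the same parity as $n$. Let $D_r$ be the set of diagrams of rank $r$. If $n=r+2s$ and $\al\in D_r$, then $U(\al)$ and $L(\al)$ belong to the set $X_r$ of all collections of $s$ disjoint pairs from $[n]$. A diagram is specified by its hooks and a bijection between the remaining upper and lower vertices, so
\[
\rho_{nr}:=|X_r|=\frac{n!}{2^s\,s!\,r!}
\qquad\text{and}\qquad
\delta_{nr}:=|D_r|=\rho_{nr}^2\cdot r!.
\]

To multiply diagrams $\al$ and $\be$, glue the lower row of $\al$ to the upper row of $\be$, forming a \emph{middle row}. The resulting graph consists of paths, whose pairs of endpoints make up a diagram $\al\circ\be$, and some number $\tau(\al,\be)$ of cycles inside the middle row, called \emph{loops}. The diagrams form the monoid $\B_n$ under $\circ$, with identity $\id$, and $D_n$ is the symmetric group $\Sn$. Multiplying by a permutation on the left relabels the upper vertices, and multiplying on the right relabels the lower ones. Such products have no loops, and we omit $\circ$ from them. The following facts are standard; compare \cite{Maz}.

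\begin{lemma}\label{lem:basic}
Let $\al,\be\in\B_n$.
\begin{itemize}
\item[\textup{(i)}] $U(\al)\sub U(\al\circ\be)$ and $L(\be)\sub L(\al\circ\be)$.
\item[\textup{(ii)}] $U(\al)=U(\be)\Leftrightarrow\be\in\al\Sn$, and $L(\al)=L(\be)\Leftrightarrow\be\in\Sn\al$.
\item[\textup{(iii)}] If $\al\in D_r$, then $D_r=\Sn\al\Sn$.
\end{itemize}
\end{lemma}

\begin{proof}
Gluing does not affect the upper hooks of $\al$ or the lower hooks of $\be$, which gives (i). Relabelling the lower vertices does not change $U(\al)$. Conversely, if $U(\al)=U(\be)$, relabel the lower vertices of $\al$ so that each transversal becomes the transversal of $\be$ with the same upper end, and the lower hooks become those of $\be$. This and its dual give (ii). Part (iii) follows because $\Sn$ is transitive on $X_r$.
\end{proof}

\section{The twisted Brauer monoid}\label{sect:Bnt}

The monoid $\Bnt$ is the set $\N\times\B_n$ with product
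\[
(i,\al)(j,\be)=(i+j+\tau(\al,\be),\ \al\circ\be).
\]
We identify $\al$ with $(0,\al)$, and write $\xi$ for the central element $(1,\id)$. Every element is then uniquely of the form $a=\xi^i\al$. We call $w(a)=i$ its \emph{weight}, and set $\rank(a)=\rank(\al)$.

\emph{From now on, products, idempotents and generated subsemigroups $\gen A$ are all taken in $\Bnt$.} For instance, the assertion $\al\be\in D_r$ includes the assertion that no loop is formed. The definition and Lemma~\ref{lem:basic}(i) give
\begin{equation}\label{eq:mono}
w(ab)\geq w(a)+w(b)\qquad\text{and}\qquad\rank(ab)\leq\min\{\rank(a),\rank(b)\}.
\end{equation}
Since diagrams of equal rank have equally many hooks, they also give
\begin{equation}\label{eq:hooks}
\al,\ \be,\ \al\be\in D_r\quad\Rightarrow\quad U(\al\be)=U(\al)\ \text{ and }\ L(\al\be)=L(\be).
\end{equation}

\subsection{Ideals}\label{sect:ideals}

By \eqref{eq:mono}, for each $k\in\N$ the set
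\[
I_{r;k}=\{a\in\Bnt:\rank(a)\leq r,\ w(a)\geq k\}=\xi^kI_{r;0}
\]
is an ideal. The next lemma is the only place where we construct a diagram in order to compute a product with it.

\begin{lemma}\label{lem:zigzag}
Let $t\leq r<n$ and $\al\in D_t$.
\begin{itemize}
\item[\textup{(i)}] There is $\be\in D_r$ with $\al\be\in\xi D_t$.
\item[\textup{(ii)}] If $t\geq2$, there is $\be\in D_r$ with $\al\be\in D_{t-2}$.
\item[\textup{(iii)}] If $x\in\codom(\al)$ and $y\in[n]\sm\codom(\al)$, there is $\be\in D_r$ with $\al\be\in D_t$ and $\{x,y\}\in U(\be)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $n=r+2s$, so $s\geq1$. As $t\leq r$, we can choose distinct pairs $\{c_1,d_1\},\ldots,\{c_s,d_s\}$ in $L(\al)$; for (iii), choose them with $c_1=y$. Let $\be\in D_r$ be any diagram whose upper hooks are the $s-1$ pairs $\{d_1,c_2\},\ldots,\{d_{s-1},c_s\}$ and one more pair $h$, specified below. In the middle row, the hooks listed so far form a path
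\[
Z:\quad c_1-d_1-c_2-d_2-\cdots-c_s-d_s.
\]
A loop uses an upper hook of $\be$, so it must meet $Z$ or $h$. A transversal of $\al$ that ends outside $h$ continues directly into a transversal of $\be$. It therefore remains to follow $Z$ and $h$; see Figure~\ref{fig:zigzag}.

For (i), take $h=\{c_1,d_s\}$. This closes $Z$ into a loop, and all $t$ transversals survive. For (ii), take $h\sub\codom(\al)$. This joins two transversals into an upper hook, while both ends of $Z$ run to the bottom row. For (iii), take $h=\{x,c_1\}$. The transversal arriving at $x$ runs along $h$ and $Z$, and then from $d_s$ to the bottom row.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.52]
\foreach \p/\lab in {0/i,10/ii,20/iii}{
 \begin{scope}[shift={(\p,0)}]
  \foreach \x in {1,...,8}{\fill (\x,0) circle (.11);}
  \foreach \x in {1,2}{\draw (\x,0)--(\x,1.5);}
  \foreach \x in {3,5,7}{\draw (\x,0) arc (180:0:.5);}
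  \foreach \x in {4,6}{\draw (\x,0) arc (180:360:.5);}
  \node at (2.75,.8) {\small $c_1$};
  \node at (8.35,.8) {\small $d_s$};
  \node at (4.5,-2.1) {(\lab)};
 \end{scope}}
\draw[ultra thick] (3,0) to[out=-90,in=-90,looseness=.8] (8,0);
\draw[ultra thick] (11,0) arc (180:360:.5);
\draw[ultra thick] (22,0) arc (180:360:.5);
\foreach \x in {1,2,13,18,21,28}{\draw (\x,0)--(\x,-1.5);}
\end{tikzpicture}
\caption{The middle row in Lemma~\ref{lem:zigzag}, for $n=8$ and $r=t=2$. Edges of $\al$ lie above the row, edges of $\be$ lie below it, and $h$ is bold.}
\label{fig:zigzag}
\end{figure}

\begin{prop}\label{prop:Dr}
If $r<n$, then $D_r$ generates $I_{r;0}$.
\end{prop}

\begin{proof}
The subsemigroup $\gen{D_r}$ of $I_{r;0}$ is closed under multiplication by $\Sn$ on both sides, because $D_r$ is. By Lemma~\ref{lem:basic}(iii), it contains every set $\xi^iD_t$ that it meets. So if it contains $\xi^iD_t$, then by Lemma~\ref{lem:zigzag} it contains $\xi^{i+1}D_t$ and, when $t\geq2$, also $\xi^iD_{t-2}$. Starting from $D_r$, we reach all of $I_{r;0}$.
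\end{proof}

If $\al\in D_r$, the ideal generated by $\xi^k\al$ lies in $I_{r;k}$ and contains $\xi^k\gen{D_r}$. It equals $I_{r;k}$, by the proposition if $r<n$, and because it contains $\xi^k$ if $r=n$. Thus the sets $I_{r;k}$ are exactly the principal ideals of $\Bnt$.

\begin{rem}\label{rem:zigzag}
Proposition~\ref{prop:Dr} is also the first step towards the rank formulae in \cite{DE}, and zigzags occur in several of the diagrams drawn there. The saving comes from prescribing only the upper hooks of $\be$, and only the weight and rank of $\al\be$. Permutations take care of everything else.
\end{rem}

\subsection{Small generating sets}\label{sect:rank}

For a semigroup $S$, let $\rank(S)$ be the least size of a generating set. If $S$ is generated by idempotents, let $\idrank(S)$ be the least size of a generating set of idempotents.

We start with the ideals $I_{r;0}$ for $0<r<n$. Let $E_r$ be the set of idempotents of $\Bnt$ that lie in $D_r$. Conjugation by a permutation is an automorphism of $\Bnt$ preserving $D_r$, so $\pi E_r=E_r\pi$ for all $\pi\in\Sn$.

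\begin{prop}\label{prop:Er}
If $0<r<n$, then $E_r$ generates $I_{r;0}$.
\end{prop}

\begin{proof}
For $\al\in D_r$, let $T_\al$ be the set of transpositions $(x\ y)$ with $x\in\codom(\al)$ and $y\notin\codom(\al)$. These are the edges of a complete bipartite graph on $[n]$ with both parts non-empty. This graph is connected, so $T_\al$ generates $\Sn$.

Let $\theta=(x\ y)\in T_\al$, and take $\be$ as in Lemma~\ref{lem:zigzag}(iii). By \eqref{eq:hooks} and Lemma~\ref{lem:basic}(ii), we have $\al\in\al\be\Sn$, say $\al=\al\ve$ with $\ve\in\be\Sn$. The same two facts give $\ve=\si\al$ for some $\si\in\Sn$. Hence $\ve^2=\si\al\ve=\si\al=\ve$, so $\ve\in E_r$. Also $\{x,y\}\in U(\be)=U(\ve)$, so $\theta\ve=\ve$. Therefore
\begin{equation}\label{eq:conj}
\al\theta=\al\ve\theta=\al(\theta\ve\theta)\in\al E_r.
\end{equation}

In particular $E_r$ is non-empty, and we now fix $\al\in E_r$. If $\pi\in\Sn$ satisfies $\al\pi\in\gen{E_r}$, then for every $\theta\in T_\al$, \eqref{eq:conj} gives
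\[
\al\theta\pi\in\al E_r\pi=\al\pi E_r\sub\gen{E_r}.
\]
By induction, starting from $\pi=\id$, we obtain $\al\Sn\sub\gen{E_r}$. Every element of $D_r=\Sn\al\Sn$ is conjugate to an element of $\al\Sn$, so $D_r\sub\gen{E_r}$. Now apply Proposition~\ref{prop:Dr}.
\end{proof}

\begin{rem}\label{rem:transp}
Replacing a transposition by idempotents is the method of \cite{DE}, where its resemblance to an argument of Ara\'ujo and Mitchell \cite{AM} is pointed out. For related arguments with transformations, and the role of conjugation there, see \cite{Araujo,LM}. The set $T_\al$ corresponds to just one of the four cases in \cite{DE}.
\end{rem}

Call $A\sub D_r$ a \emph{cross-section} if both $U$ and $L$ restrict to bijections $A\to X_r$. A cross-section has $\rho_{nr}$ elements. We will use K\H{o}nig's theorem \cite{Konig}: \emph{if every vertex of a finite bipartite multigraph has the same degree $d\geq1$, then its edge set is a disjoint union of $d$ perfect matchings.}

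\begin{prop}\label{prop:cross}
Let $0<r<n$. Then $E_r$ contains a cross-section, every cross-section generates $I_{r;0}$, and
\[
\rank(I_{r;0})=\idrank(I_{r;0})=\rho_{nr}.
\]
\end{prop}

\begin{proof}
Take two copies of $X_r$, and for each $\ve\in E_r$ draw an edge from $U(\ve)$ in the first to $L(\ve)$ in the second. Conjugation by $\Sn$ acts on this bipartite multigraph, transitively on each side. So every vertex has degree $|E_r|/\rho_{nr}>0$. By K\H{o}nig's theorem, $E_r$ is a union of cross-sections.

Let $A$ be any cross-section. By Proposition~\ref{prop:Er}, to see that $A$ generates $I_{r;0}$ it is enough to show that $F\sub\gen A$ for each cross-section $F\sub E_r$. Let $\phi$ be the permutation of $A$ obtained by composing the bijections
\[
A\xrightarrow{\ L\ }X_r\xrightarrow{\ L^{-1}\ }F\xrightarrow{\ U\ }X_r\xrightarrow{\ U^{-1}\ }A.
\]
For $\al\in A$ and $\be\in D_r$, we have
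\begin{equation}\label{eq:link}
L(\be)=L(\al)\quad\Rightarrow\quad\be\,\phi(\al)\in D_r.
\end{equation}
Indeed, some $\eta\in F$ has $L(\eta)=L(\al)$ and $U(\eta)=U(\phi(\al))$, so Lemma~\ref{lem:basic} gives $\be\,\phi(\al)\in\Sn\eta\cdot\eta\Sn=\Sn\eta\Sn=D_r$.

Now let $\ve\in F$, choose $\al\in A$ with $L(\al)=L(\ve)$, and let $m$ be the order of $\phi$. Put
\[
\ga=\phi(\al)\,\phi^2(\al)\cdots\phi^m(\al)\in\gen A.
\]
Applying \eqref{eq:link} and \eqref{eq:hooks} one factor at a time, we find that $\ga\in D_r$, with
\[
U(\ga)=U(\phi(\al))=U(\ve)\qquad\text{and}\qquad L(\ga)=L(\phi^m(\al))=L(\ve).
\]
So $\ga=\ve\pi=\si\ve$ for some $\pi,\si\in\Sn$. Then $\ga\ve=\ga$, whence $\ga^j=\ve\pi^j$ for all $j\geq1$. Thus $\ve=\ga^{n!}\in\gen A$, as required. It follows that $\idrank(I_{r;0})\leq\rho_{nr}$.

Finally, suppose $\al\in D_r$ is a product of elements of $I_{r;0}$. By \eqref{eq:mono}, all the factors lie in $D_r$, and by Lemma~\ref{lem:basic}(i) the first has the same upper hooks as $\al$. So every member of $X_r$ occurs as $U(\be)$ for some $\be\in D_r$ in any given generating set, and $\rho_{nr}\leq\rank(I_{r;0})\leq\idrank(I_{r;0})$.
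\end{proof}

\begin{rem}\label{rem:Gray}
The graph in this proof is the Graham--Houghton graph of $D_r$, and \eqref{eq:link} is an instance of the Miller--Clifford rule for locating products \cite{MC}. The use of regularity and perfect matchings in this graph to compute idempotent ranks is due to Gray \cite{Gray}; see also \cite{EG}, where generation by cross-sections is studied. What differs here is the direct argument with a second matching $F$, which needs neither connectedness nor the strong Hall condition.
\end{rem}

The ideals without idempotents can now be treated together. We write $I^2=\{ab:a,b\in I\}$.

\begin{prop}\label{prop:square}
Let $I=I_{r;k}$, where $k>0$ or $r=0$. Then $I$ has no idempotents, and $I\sm I^2$ is its least generating set under inclusion. Moreover, $I^2=I_{r;2k}$ if $r>0$, and $I^2=I_{0;2k+1}$ if $r=0$.
\end{prop}

\begin{proof}
A product of two diagrams of rank $0$ has a loop, as no edge leaves the middle row. Together with \eqref{eq:mono}, this shows that under either hypothesis $w(ab)>\max\{w(a),w(b)\}$ for all $a,b\in I$. So $I$ has no idempotents, and by induction on weight it is generated by $I\sm I^2$. Clearly every generating set contains $I\sm I^2$.

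As $\xi$ is central, $I^2=\xi^{2k}I_{r;0}^2$. If $r>0$, then $I_{r;0}$ is a monoid or is generated by idempotents (Proposition~\ref{prop:Er}), so $I_{r;0}^2=I_{r;0}$. If $r=0$, then $I_{0;0}^2\sub I_{0;1}$ by the first sentence of the proof, while $I_{0;1}=\gen{D_0}\sm D_0\sub I_{0;0}^2$ by Proposition~\ref{prop:Dr}.
\end{proof}

Only $I_{n;0}=\Bnt$ remains. Here the argument is essentially that of \cite{DE}.

\begin{prop}\label{prop:top}
The monoid $\Bnt$ has rank $4$, and is not generated by idempotents.
\end{prop}

\begin{proof}
Take two generators of $\Sn$, any $\al\in D_{n-2}$, and $\xi$. The subsemigroup they generate contains every $\xi^i\Sn$. It also contains $\Sn\al\Sn=D_{n-2}$, and hence $I_{n-2;0}$ by Proposition~\ref{prop:Dr}. So it is $\Bnt$.

For the lower bound we use \eqref{eq:mono}. All factors of an element of $\Sn$ lie in $\Sn$, which is not cyclic, so any generating set has at least two elements in $\Sn$. A factorisation of $\xi$ has a factor outside $\Sn$, and this has rank $n$ and positive weight. A factorisation of $\al$ has a factor outside $\Sn$, and this has weight $0$. So four generators are needed. Lastly, $\id$ is the only idempotent of $\Sn$, so no other permutation is a product of idempotents.
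\end{proof}

These propositions combine to give the theorem.

\begin{thm}[Dolinka and East \cite{DE}]\label{thm:main}
Let $n\geq3$, let $0\leq r\leq n$ with $r\equiv n\pmod2$, and let $k\in\N$. Then
\[
\rank(I_{r;k})=
\begin{cases}
4&\text{if $r=n$ and $k=0$,}\\
\rho_{nr}&\text{if $0<r<n$ and $k=0$,}\\
(k+1)\,\delta_{n0}&\text{if $r=0$,}\\
k\sum_{t}\delta_{nt}&\text{if $r>0$ and $k>0$,}
\end{cases}
\]
where the sum is over $0\leq t\leq r$ with $t\equiv n\pmod2$. The ideal $I_{r;k}$ is generated by idempotents precisely in the second case, and then $\idrank(I_{r;k})=\rank(I_{r;k})$.
\end{thm}

\begin{proof}
The first two cases are Propositions~\ref{prop:top} and~\ref{prop:cross}. In the other two, Proposition~\ref{prop:square} shows that there are no idempotents and identifies the least generating set. For $r=0$, it is the disjoint union of the sets $\xi^iD_0$ with $k\leq i\leq2k$. For $r,k>0$, it is the disjoint union of the sets $\xi^iD_t$ with $k\leq i<2k$ and $t\leq r$. Since $|\xi^iD_t|=\delta_{nt}$, the formulae follow.
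\end{proof}

\subsection{Applications}\label{sect:app}

The results of \cite{DE} on the idempotent-generated subsemigroup and the singular ideal follow, much as they do there. Note that $0<n-2<n$ and $\rho_{n,n-2}=\binom n2$.

\begin{cor}[Dolinka and East \cite{DE}]
The idempotents of $\Bnt$ generate $\{\id\}\cup I_{n-2;0}$, which has rank and idempotent rank $\binom n2+1$. The ideal $\Bnt\sm\Sn$ has rank $\binom n2+n!$.
\end{cor}

\begin{proof}
Every idempotent other than $\id$ lies in $I_{n-2;0}$, so the first assertion follows from Proposition~\ref{prop:cross}. By the same proposition, $J=\Bnt\sm\Sn$ is generated by $\xi\Sn$ and a cross-section of $D_{n-2}$. Conversely, \eqref{eq:mono} shows that $\xi\Sn$ is disjoint from $J^2$, and that whenever an element of $D_{n-2}$ is factorised in $J$, all the factors lie in $D_{n-2}$. So a generating set of $J$ contains $\xi\Sn$, and its intersection with $D_{n-2}$ generates $\gen{D_{n-2}}=I_{n-2;0}$. It therefore has at least $n!+\binom n2$ elements.
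\end{proof}

\end{document}
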